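\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=1in,bottom=1in,left=1in,right=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[An elliptic Hamilton-Jacobi equation in a half-space]
{A short proof of the classification of solutions \\ of an elliptic Hamilton-Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Porretta and Souplet proved that, for $1<p\le 2$, all classical solutions of $-\Delta u=|\nabla u|^p$ in a half-space which vanish on the boundary are one-dimensional. We give a short, self-contained proof of their theorem. For $p<2$, convexity reduces it to a maximum principle for subsolutions, which is proved by examining one explicit function at its maximum point. No blow-up, doubling or compactness argument is needed, nor the earlier classification of bounded solutions.
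\end{abstract}

\maketitle

\section{Introduction and main result}

This note deals with the Dirichlet problem
\begin{equation}\label{pb}
\begin{cases}
-\Delta u=|\nabla u|^p, & x\in\R^n_+,\\
u=0, & x\in\partial\R^n_+,
\end{cases}
\end{equation}
where $p>1$, $n\ge2$ and $\R^n_+=\{x=(x',x_n)\in\R^n;\ x_n>0\}$. Solutions are understood in the classical sense, that is, $u\in C^2(\R^n_+)\cap C(\overline{\R^n_+})$.

Problems in a half-space appear when a solution in a smooth domain is magnified near a boundary point. Classifying their solutions thus yields a priori estimates and boundary asymptotics, as in the work of Gidas and Spruck \cite{GS} on the equation $-\Delta u=u^p$. For the equation in \eqref{pb}, the classification was obtained in the following stages.

\begin{itemize}
\item[$\bullet$] Lions \cite{Lions} proved a universal interior gradient estimate. It implies that the only solutions in the whole space are the constants.

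\item[$\bullet$] For $1<p\le2$, Porretta and V\'eron \cite[Theorem~4.1]{PV} proved that solutions of \eqref{pb} are one-dimensional when they are bounded above.

\item[$\bullet$] For $p>2$, Filippucci, Pucci and Souplet \cite[Theorem~1.1]{FPS} reached the same conclusion for all solutions, and applied it to gradient blow-up in the parabolic problem.

\item[$\bullet$] Finally, Porretta and Souplet \cite{PS} removed the upper bound in the range $1<p\le2$.
\end{itemize}

\noindent For related results on ancient and entire solutions of the parabolic equation, see \cite{CS,JS}.

Our purpose is to give a simpler proof of the result of \cite{PS}, which reads as follows.

\begin{thm}\label{thm}
If $1<p\le2$, then every solution $u\in C^2(\R^n_+)\cap C(\overline{\R^n_+})$ of \eqref{pb} is a function of $x_n$ alone.
\end{thm}

Neither the sign nor the growth of $u$ is restricted. Solving the resulting ODE, one finds that the solutions are $u\equiv0$ and $u=\int_0^{x_n}\bigl((p-1)(t+a)\bigr)^{-1/(p-1)}dt$ with $a>0$.

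The difficulty for $p<2$ is that the bound on $u$ provided by the gradient estimate blows up as $x_n\to0$. In \cite{PS} this is overcome in two stages. First, $u$ is shown to be bounded, by a blow-up argument which uses a variant of the doubling lemma of \cite{PQS}, a boundary barrier, elliptic compactness and the strong maximum principle. Then the symmetry is deduced either from \cite{PV} or from a second compactness argument, taken from \cite{FPS}.

We replace both stages by a single maximum principle, Lemma~\ref{lemMP}, which accepts the singular bound as it stands. Since it only requires a subsolution, it can be applied, thanks to the convexity of $\xi\mapsto|\xi|^p$, to
$$\frac{u(x+h)-\theta u(x)}{1-\theta},\qquad h_n=0,\quad 0<\theta<1.$$
Letting $\theta\to1$ gives $u(x+h)\le u(x)$, and this is the theorem.

The new points are Lemma~\ref{lemMP} and this use of it. The other ingredients are known, and we include their proofs. The gradient estimate is that of \cite{Lions}. Its consequence \eqref{ell} was noted in \cite{PS}, and horizontal translates are also compared in \cite{FPS,PS}. The convexity device is standard in uniqueness proofs for Hamilton-Jacobi equations; see, e.g., \cite{DL}. For $p=2$ we use the Hopf-Cole transformation, as in \cite{PS}, followed by a classical argument with spherical harmonics (cf.~\cite{BB}) that makes the boundary barrier unnecessary. Let us also mention that majorants which blow up along a hyperplane are familiar in the linear theory, in Phragm\'en-Lindel\"of principles \cite{ST} and in theorems of Levinson-Domar type (see \cite{LP}). These results are not used here.

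\section{Proof of Theorem~\ref{thm}}

We set
$$\beta=\frac1{p-1},\qquad \gamma=\beta-1=\frac{2-p}{p-1}.$$
Both lemmas below use the same cut-off function. Given a ball $B_R(a)$, let $d(x)=R-|x-a|^2/R$. In this ball we have $0<d\le R$, $|\nabla d|\le2$ and $\Delta d=-2n/R$, hence
\begin{equation}\label{cutoff}
|\nabla\log d|\le\frac2d,\qquad -\Delta\log d\le\frac{2n+4}{d^2}.
\end{equation}

We begin with the estimate of Lions \cite{Lions} and its usual proof by Bernstein's method.

\begin{lemma}\label{lemB}
There is a constant $K=K(n,p)$ such that every solution of \eqref{pb} satisfies $|\nabla u|\le Kx_n^{-\beta}$ in $\R^n_+$.
\end{lemma}

\begin{proof}
Let $g=|\nabla u|$. In the open set $\{g>0\}$, the function $u$ is smooth by interior elliptic regularity. There, the relations $\frac12\Delta g^2=|D^2u|^2+\nabla u\cdot\nabla\Delta u$ and $|D^2u|^2\ge\frac1n(\Delta u)^2$ give, after division by $g^2$,
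$$\Delta\log g+2|\nabla\log g|^2\ge\tfrac1n\,g^{2(p-1)}-p\,g^{p-1}|\nabla\log g|.$$
Let $a\in\R^n_+$ with $g(a)>0$, and let $0<R<a_n$. The function $gd^\beta$ attains a positive maximum in $B_R(a)$. At a maximum point, \eqref{cutoff} yields $|\nabla\log g|\le2\beta/d$ and $\Delta\log g\le(2n+4)\beta/d^2$, so that $X=g^{p-1}d$ satisfies
$$\tfrac1nX^2\le2p\beta X+8\beta^2+(2n+4)\beta.$$
Thus $g(a)R^\beta\le X^\beta\le K(n,p)$, and we let $R\to a_n$.
\end{proof}

The main step is the following maximum principle.

\begin{lemma}\label{lemMP}
Let $1<p<2$ and $A>0$. Assume that $z\in C^2(\R^n_+)\cap C(\overline{\R^n_+})$ satisfies
$$-\Delta z\le|\nabla z|^p\quad\hbox{and}\quad z\le Ax_n^{-\gamma}\quad\hbox{in }\R^n_+,\qquad z\le0\quad\hbox{on }\partial\R^n_+.$$
Then $z\le0$ in $\R^n_+$.
\end{lemma}

\begin{proof}
It is enough to treat $z-\eps$ for each $\eps>0$, so we may assume that $z<0$ on $\partial\R^n_+$. Since $p>1$, we can fix $s>0$ so small that
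\begin{equation}\label{choice}
s>A^{p-1}s^p+s^2.
\end{equation}
Put $m=s+\gamma>0$. Suppose that $z(y)>0$ for some $y\in\R^n_+$. For $R>|y|$, let $d$ be the cut-off function of $B_R(0)$ and consider
$$F=z\,x_n^{-s}d^m\quad\hbox{in } B_R(0)\cap\R^n_+.$$
By continuity, $z<0$ near the flat part of the boundary of this half-ball, while $d=0$ on the curved part. Hence $F$ attains a positive maximum at an interior point $x$. We compute at this point and write $t=x_n/d(x)$.

From $\nabla\log F=0$ and \eqref{cutoff} we get
$$q:=\frac{x_n|\nabla z|}{z}\le s+2mt.$$
Since $\gamma(p-1)=2-p$, the assumptions on $z$ give
$$-\frac{x_n^2\Delta z}{z}\le\frac{x_n^2|\nabla z|^p}{z}=(x_n^\gamma z)^{p-1}q^p\le A^{p-1}q^p.$$
Inserting these bounds and \eqref{cutoff} into
$$0\ge x_n^2\,\Delta\log F=\frac{x_n^2\Delta z}{z}-q^2+s+m\,x_n^2\,\Delta\log d,$$
we obtain
$$s\le A^{p-1}(s+2mt)^p+(s+2mt)^2+(2n+4)mt^2.$$
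By \eqref{choice}, this inequality fails for small $t$. So $t\ge c$, where $c>0$ does not depend on $R$. Consequently,
$$F(y)\le F(x)\le Ax_n^{-\gamma-s}d(x)^m=At^{-m}\le Ac^{-m}.$$
But $F(y)=z(y)\,y_n^{-s}\bigl(R-|y|^2/R\bigr)^m\to\infty$ as $R\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm} for $1<p<2$]
Here $\beta>1$, so Lemma~\ref{lemB} shows that $u(x',x_n)$ has a finite limit $\ell$ as $x_n\to\infty$. This limit is the same for all $x'$, because $|u(x',x_n)-u(0,x_n)|\le K|x'|x_n^{-\beta}$. Integrating $\partial_nu$ from $x_n$ to $\infty$, we find
\begin{equation}\label{ell}
|u-\ell|\le K\gamma^{-1}x_n^{-\gamma}\quad\hbox{in }\R^n_+.
\end{equation}
Fix $h\in\R^{n-1}\times\{0\}$ and $\theta\in(0,1)$, and set
$$v(x)=u(x+h),\qquad z=\frac{v-\theta u}{1-\theta}-|\ell|.$$
Since $\nabla v=\theta\nabla u+(1-\theta)\nabla z$, convexity gives
$$-(1-\theta)\Delta z=|\nabla v|^p-\theta|\nabla u|^p\le(1-\theta)|\nabla z|^p.$$
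Moreover $z=-|\ell|\le0$ on $\partial\R^n_+$ and, by \eqref{ell},
$$z\le\frac{(v-\ell)-\theta(u-\ell)}{1-\theta}\le\frac{2K}{\gamma(1-\theta)}\,x_n^{-\gamma}.$$
Lemma~\ref{lemMP} therefore yields $z\le0$, that is, $v-\theta u\le(1-\theta)|\ell|$. Letting $\theta\to1$, we get $u(x+h)\le u(x)$ for all $x\in\R^n_+$. As this also holds for $-h$, equality follows, and $u$ is independent of $x'$.
\end{proof}

For $p=2$ we use three textbook facts \cite[Chapters 4 and 5]{ABR}. A harmonic function in $\R^n_+$ that vanishes continuously on the boundary extends, by odd reflection, to a harmonic function in $\R^n$. A harmonic function in $\R^n$ is the locally uniform sum of its Taylor series $\sum_k w_k$, where $w_k$ is a homogeneous harmonic polynomial of degree $k$. Such polynomials of different degrees are orthogonal on the unit sphere $S$, which we equip with its normalized measure $\sigma$.

\begin{proof}[Proof of Theorem~\ref{thm} for $p=2$]
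The function $w=e^u-1$ is harmonic in $\R^n_+$ and vanishes on the boundary. Extend it by odd reflection and write $w=\sum_k w_k$ as above. Each $w_k$ is odd in $x_n$, hence divisible by $x_n$. Thus $w_0=0$, $w_1=cx_n$ for some $c\in\R$, and $|w_k(\omega)|\le C_k|\omega_n|$ on $S$. Since $w>-1$ in $\R^n_+$ and $w$ is odd in $x_n$, we have
$$|w(R\omega)|\,|\omega_n|\le w(R\omega)\,\omega_n+2,\qquad \omega\in S,\ R>0.$$
Using orthogonality twice, we deduce that
$$R^k\int_S w_k^2\,d\sigma=\int_S w(R\omega)\,w_k(\omega)\,d\sigma\le C_k\int_S\bigl(w(R\omega)\,\omega_n+2\bigr)\,d\sigma=C_k\Bigl(\frac{cR}{n}+2\Bigr).$$
Letting $R\to\infty$ shows that $w_k=0$ for all $k\ge2$. Hence $u=\log(1+cx_n)$.
\end{proof}

\end{document}
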